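\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\operatorname{p.v.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hydraulic fractures with positive toughness]{Global weak solutions to the plane-strain \\ hydraulic fracture problem \\ with positive toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Khristianovic--Geertsma--de Klerk model for a fluid-driven crack in a rock of positive toughness is analyzed. It is a free boundary problem for a nonlocal degenerate parabolic equation of third order, in which the stress intensity factor is prescribed at the crack tips. Global weak solutions are constructed for initial cracks of finite energy, without a smallness condition. For symmetric cracks, fluid may be injected at the center at any bounded rate. At almost every time, the positivity set is an interval and the toughness condition holds pointwise at both tips. Without injection, the solution converges exponentially to an elliptical crack. The proof combines an approximation by fractional Cahn--Hilliard equations with a singular potential, a new nonlocal inequality of Bernis type, and a local entropy estimate.
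\end{abstract}

\keywords{Hydraulic fracture; fractional thin-film equation; free boundary problem; toughness; singular potential; Bernis inequality; weak solutions.}

\subjclass[2020]{35D30, 35K65, 35R11, 35R35, 74R10.}

\maketitle


\section{Introduction}

A crack in an impermeable elastic rock, opened by a viscous fluid under plane strain, was modeled by Khristianovic and Zheltov \cite{KhZh55} and by Geertsma and de Klerk \cite{GeKl69}. The unknown is the opening $u(x,t)\ge0$. Linear elasticity expresses the fluid pressure as the half-Laplacian of $u$, and Poiseuille's law gives a flux proportional to $u^3$ times the pressure gradient. The energy needed to break the rock enters through a constant $K\ge0$, the toughness, which prescribes the square-root behavior of $u$ at the tips.

Imbert and Mellet \cite{ImMe11} constructed weak solutions in the case $K=0$, where no free boundary has to be tracked. They left open the free boundary problem for $K>0$, which they described as considerably more difficult. They also observed that no substitute was known for the Bernis inequality of thin-film theory. Later, they found self-similar solutions with $K>0$ \cite{ImMe15}. In this paper, we prove an inequality of Bernis type and use it to solve the problem with $K>0$ globally in time and for large data.

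\subsection{Model equations}

In scaled variables, the problem formulated in \cite{ImMe11,ImMe15} is
\begin{align}
  \pa_t u = \pa_x(u^3\pa_x p) + h(t)\delta_0, \quad p = Au
  &\quad\mbox{in }\{u>0\}, \label{1.eq} \\
  u^3\pa_x p = 0 &\quad\mbox{on }\pa\{u(t)>0\}, \label{1.flux} \\
  u(x,t) = K|x-z|^{1/2} + o(|x-z|^{1/2})
  &\quad\mbox{as }x\to z\in\pa\{u(t)>0\}, \label{1.tip} \\
  u(0) = u_0 &\quad\mbox{in }\R. \label{1.ic}
\end{align}
The limit in \eqref{1.tip} is taken inside the crack. The function $h\ge0$ is the injection rate, $\delta_0$ is the Dirac mass at the origin, and
\begin{align*}
  Au(x) = (-\Delta)^{1/2}u(x) = \frac1\pi\pv\int_\R\frac{u(x)-u(y)}{(x-y)^2}dy.
\end{align*}
For a bounded interval $I=(a,b)$, we write
\begin{align}\label{1.w}
  \omega_I(x) = \big((x-a)(b-x)\big)_+^{1/2}, \quad w_I = K|I|^{-1/2}\omega_I.
\end{align}
The elliptical crack $w_I$ has constant pressure and satisfies \eqref{1.tip}, so it is a steady state when $h=0$.

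\subsection{Key ideas}\label{sec.key}

The energy of a crack $I$ with opening $u$ is the sum of an elastic part and a surface part,
\begin{align*}
  E(u,I) = \frac12B(u,u) + \frac{\pi K^2}{8}|I|, \quad
  B(u,v) = \frac{1}{2\pi}\int_\R\int_\R\frac{(u(x)-u(y))(v(x)-v(y))}{(x-y)^2}dxdy.
\end{align*}
Formally, solutions satisfy
\begin{align*}
  \frac{dE}{dt} + D(u) = h(t)p(0,t), \quad\mbox{where }
  D(u) = \int_{\{u>0\}}u^3|\pa_xAu|^2dx.
\end{align*}
The energy controls $u$ only in $H^{1/2}(\R)$, and condition \eqref{1.tip} has no meaning in that space. The missing regularity must come from the dissipation.

Our starting point is the argument by which J\"ungel and Li \cite{JuLi24} obtain regularity from the dissipation in a fractional Cahn--Hilliard system with positive mobility and singular potential. It has three steps. First, the dissipation bounds the gradient of the chemical potential $\mu$. Second, testing the equation for $\mu$ with the phase variable bounds the remaining constant. Third, a monotone function of the phase variable has a nonnegative product with its fractional Laplacian (see also \cite{GGG23}), so the singular term and the fractional Laplacian are bounded separately in terms of $\mu$.

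To use this argument, we approximate \eqref{1.eq} by a time-discrete fractional Cahn--Hilliard equation on an unknown interval. Its mobility is $(u+\eps)^3$, and its singular potential is the indicator function of $[0,\infty)$. The three steps show that $Au$ is bounded in the crack. The stress intensity factors are then well defined, and a variation of the interval shows that they equal $K$.

These bounds degenerate as $\eps\to0$, and the tip condition could be lost in a boundary layer. We exclude this by the estimate
\begin{align}\label{1.key}
  [u-w_I]_{3/5}^5 \le CD(u), \quad\mbox{where }
  [v]_\gamma = \sup_{x\neq y}\frac{|v(x)-v(y)|}{|x-y|^\gamma}.
\end{align}
Since $3/5>1/2$, it makes \eqref{1.tip} stable under limits with bounded dissipation. Like the third step above, \eqref{1.key} rests on the sign of the kernel of $A$: if $v\ge0$ and $Av$ is constant on a bounded interval $J$, then $v/\omega_J$ is convex in $J$. This gives a Liouville theorem, and \eqref{1.key} follows by a blow-up argument.

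Two difficulties remain, and a local estimate for the entropy $\int u^{-1}dx$ resolves both. The first is the work $h\,p(0,t)$ of the source, which is large when the crack is nearly closed at the origin. The source produces the term $h\,u(0,t)^{-2}$ in the entropy balance with a good sign, and together with \eqref{1.key} this term controls the work. The second is that the crack might pinch off, which would create free boundary points violating \eqref{1.tip}. We trace an interior zero backward in time. No fluid crosses it, so it cannot have entered through a tip, and the assumption on $u_0$ excludes that it was present initially.

\subsection{Main result}

We use the following notion of solution.

\begin{definition}[Weak solution]\label{def}
A nonnegative function $u\in C([0,\infty);L^2(\R))$ with $u(0)=u_0$ is a {\em global weak solution} to \eqref{1.eq}--\eqref{1.ic} if it has the following properties.
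\begin{itemize}
\item[\rm (i)] For every $T>0$, $u$ belongs to $L^\infty(0,T;H^{1/2}(\R))$ and has bounded support in $\R\times[0,T]$.
\item[\rm (ii)] For a.e.\ $t>0$, the function $u(t)$ is continuous, $\{u(t)>0\}$ is an interval $I(t)=(a(t),b(t))$, the pressure $p(t)=Au(t)$ lies in $H^1_{\rm loc}(I(t))$, and
\begin{align*}
  \lim_{x\searrow a(t)}\frac{u(x,t)}{\sqrt{x-a(t)}}
  = \lim_{x\nearrow b(t)}\frac{u(x,t)}{\sqrt{b(t)-x}} = K.
\end{align*}
\item[\rm (iii)] $D(u)\in L^1(0,T)$ for every $T>0$, and for all $\psi\in C_0^\infty(\R\times(0,\infty))$,
\begin{align*}
  \int_0^\infty\int_\R u\pa_t\psi\,dxdt + \int_0^\infty h(t)\psi(0,t)dt
  = \int_0^\infty\int_{I(t)}u^3\pa_xp\,\pa_x\psi\,dxdt.
\end{align*}
\end{itemize}
\end{definition}

The test functions need not vanish at the tips, so (iii) contains condition \eqref{1.flux}. We set $M_0=\int_\R u_0dx$ and $M(t)=M_0+\int_0^th\,ds$.

\begin{theorem}[Global existence]\label{thm.main}
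Let $K>0$ and let $h\in L^\infty(0,\infty)$ be nonnegative. Let $I_0$ be a bounded open interval and let $u_0\in H^{1/2}(\R)$ satisfy
\begin{align*}
  u_0\ge0, \quad u_0=0\mbox{ outside }I_0, \quad 1/u_0\in L^1_{\rm loc}(I_0).
\end{align*}
If $h\not\equiv0$, assume that $u_0$ is even. Then there is a global weak solution $u$ to \eqref{1.eq}--\eqref{1.ic}. It has mass $M(t)$ and satisfies
\begin{align}\label{1.reg}
  \int_0^T[u(t)-w_{I(t)}]_{3/5}^5dt<\infty \quad\mbox{for all }T>0.
\end{align}
If $h\equiv0$, there are $C,\kappa>0$ and an interval $I_\infty=(a_\infty,b_\infty)$ of length $(8M_0/(\pi K))^{2/3}$ such that, for a.e.\ $t>0$,
\begin{align}
  E(u(t),I(t)) + \frac12\int_0^tD(u)ds &\le E(u_0,I_0), \label{1.ei} \\
  \|u(t)-w_{I_\infty}\|_{L^2(\R)} + |a(t)-a_\infty| + |b(t)-b_\infty|
  &\le Ce^{-\kappa t}. \label{1.decay}
\end{align}
\end{theorem}

The initial datum does not have to satisfy the tip condition. Symmetry keeps the source inside the crack, and it is not needed when $h\equiv0$, which is the problem posed in \cite{ImMe11}. As in \cite{ImMe11,ImMe15}, the tips may advance or recede. We do not prove uniqueness. The factor $1/2$ in \eqref{1.ei} comes from the time discretization.

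Estimate \eqref{1.key} is the case $n=3$ of our second result.

\begin{theorem}[Inequality of Bernis type]\label{thm.bernis}
Let $1<n<4$ and $\gamma=3/(n+2)$. Let $I$ be a bounded open interval and $K\ge0$. Assume that $u\ge0$ vanishes outside $I$, that $[u-w_I]_\gamma<\infty$, and that $\pa_xAu\in L^2_{\rm loc}(\{u>0\})$. Then
\begin{align*}
  [u-w_I]_\gamma^{n+2} \le C\int_{\{u>0\}}u^n|\pa_xAu|^2dx,
\end{align*}
where $C$ depends only on $n$.
\end{theorem}

The condition $n<4$ is equivalent to $\gamma>1/2$. The value $n=4$ is the critical exponent of \cite{ImMe15}.

\subsection{State of the art}

Self-similar cracks and tip asymptotics were first studied, by formal methods, by Spence and Sharp \cite{SpSh85}. The closest rigorous works are the two papers of Imbert and Mellet. The solutions in \cite{ImMe11} correspond to $K=0$, and for the mobility $u^3$ they are positive almost everywhere in a fixed interval. The solutions with $K>0$ in \cite{ImMe15} are self-similar.

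The equation $\pa_tu=\operatorname{div}(u^n\nabla(-\Delta)^su)$ was subsequently studied for other orders $s$ \cite{Tar15}, in several dimensions \cite{DLST24}, and with forcing \cite{ZhGu25}. Finite speed of propagation was shown for certain exponents in \cite{DeTa24,DLST24}, and $\alpha$-entropy estimates were recently derived by Segatti and Taranets \cite{SeTa26}. These works do not prescribe a positive toughness. We know of no earlier global existence result for \eqref{1.eq}--\eqref{1.ic} with $K>0$ and large data.

For the thin-film equation $\pa_tu+\pa_x(u^n\pa_x^3u)=0$, the analog of $K>0$ is a nonzero contact angle. Otto \cite{Ott98} constructed global weak solutions for $n=1$ by a variational time discretization, and this approach was suggested in \cite{ImMe11} for cracks with linear mobility. Other mobilities were treated in \cite{BGK05,Mel15}, with weaker forms of the angle condition. The original Bernis inequality is proved in \cite{Ber96} by integration by parts.

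Several of our tools are borrowed. The bound in Lemma \ref{lem.mu} is of Lewy--Stampacchia type; see \cite{SeVa13} for nonlocal operators. Identity \eqref{2.irwin} is a form of Irwin's formula \cite{Irw57} and of the fractional Pohozaev identity \cite{RoSe14}. The derivation of H\"older estimates from Liouville theorems follows \cite{Sim97,RoSe16}. The use of entropies to prove positivity goes back to \cite{BeFr90,BBD95}.

\medskip
Section \ref{sec.half} collects properties of the half-Laplacian, and Section \ref{sec.bernis} contains the proof of Theorem \ref{thm.bernis}. We solve the approximate problem in Section \ref{sec.approx} and let $\eps\to0$ in Section \ref{sec.eps}. The decay estimate \eqref{1.decay} is proved in Section \ref{sec.time}.


\section{The half-Laplacian}\label{sec.half}

For a bounded open interval $I$, let $X(I)$ be the space of all $v\in H^{1/2}(\R)$ that vanish a.e.\ outside $I$. The form $B$ is a scalar product on $X(I)$ and is invariant under translations and dilations of the variable $x$. The Sobolev inequality reads
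\begin{align}\label{2.sob}
  \|v\|_{L^q(\R)}\le C_q|I|^{1/q}B(v,v)^{1/2}
  \quad\mbox{for }v\in X(I),\ 1\le q<\infty.
\end{align}
The positivity property used in \cite{JuLi24} follows here directly from the definition of $B$:
\begin{align}\label{2.sv}
  B(v,F(v))\ge0 \quad\mbox{if $F$ is nondecreasing and Lipschitz continuous, }F(0)=0.
\end{align}

If $|v(x)|\le C(1+|x|^\gamma)$ with $\gamma<1$, then $Av$ is the distribution $\psi\mapsto\int_\R vA\psi\,dx$. Since $|A\psi(x)|\le C/(1+x^2)$, locally uniform convergence $v_k\to v$ with a uniform growth bound of this kind implies that $Av_k\to Av$ in distributions.

It is classical that $\omega_I\in X(I)$ and $A\omega_I\in L^q(\R)$ for $1<q<2$, with $A\omega_I=1$ in $I$ and $A\omega_I\le0$ outside $I$. Hence
\begin{align}\label{2.omega}
  B(\omega_I,v)=\int_Iv\,dx\ \mbox{ for }v\in X(I), \quad
  B(\omega_I,v)\le\int_Iv\,dx\ \mbox{ for }0\le v\in H^{1/2}(\R).
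\end{align}
Moreover, $\int_I\omega_Idx=\pi|I|^2/8$. Thus every $u\in X(I)$ of mass $M$ has the $B$-orthogonal decomposition $u=8M\omega_I/(\pi|I|^2)+u^\perp$ with $\int_Iu^\perp dx=0$, and
\begin{align}\label{2.dec}
  E(u,I) = e_M(|I|)+\frac12B(u^\perp,u^\perp), \quad\mbox{where }
  e_M(\ell)=\frac{4M^2}{\pi\ell^2}+\frac{\pi K^2}{8}\ell.
\end{align}

\begin{lemma}[Bounded pressure]\label{lem.lin}
Let $I=(a,b)$, $f\in L^\infty(I)$, and let $u\in X(I)$ solve $Au=f$ in $I$. Define
\begin{align}\label{2.k}
  k_a = \frac{2}{\pi|I|^{1/2}}\int_I\sqrt{\frac{b-y}{y-a}}f(y)dy, \quad
  k_b = \frac{2}{\pi|I|^{1/2}}\int_I\sqrt{\frac{y-a}{b-y}}f(y)dy.
\end{align}
\begin{itemize}
\item[\rm (i)] We have $u\in W^{1,1}(\R)\cap H^1_{\rm loc}(I)$ and $[u]_{1/2}\le C|I|^{1/2}\|f\|_{L^\infty(I)}$. For $z\in\{a,b\}$, the quotient $u(x)/|x-z|^{1/2}$ tends to $k_z$ as $x\to z$ in $I$.
\item[\rm (ii)] If $k_a=k_b=K$, then $[u-w_I]_\gamma<\infty$ for all $0<\gamma<1$.
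\item[\rm (iii)] For every affine function $\xi$,
\begin{align}\label{2.irwin}
  \int_I\xi f\pa_xu\,dx = -\frac\pi8\big(\xi(b)k_b^2-\xi(a)k_a^2\big).
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, we may take $I=(-1,1)$; we write $\omega=\omega_I$. The solution is the Green potential of $f$, which is continuous on $\R$. The Green function has a logarithmic singularity, and its $x$-derivative is $\omega(y)/(\pi\omega(x)(y-x))$; see \cite[Sec.~3]{ImMe15}. Therefore,
\begin{align}\label{2.ux}
  \pa_xu(x) = \frac{1}{\pi\omega(x)}\pv\int_I\frac{\omega(y)f(y)}{y-x}dy
  \quad\mbox{in }I.
\end{align}
We insert the identity
\begin{align*}
  \frac{1}{y-x} = \frac{1+x}{2(y-1)}+\frac{1-x}{2(y+1)}
  +\frac{1-x^2}{(1-y^2)(y-x)}
\end{align*}
and obtain
\begin{align}\label{2.split}
  \pa_xu = \frac{k_a(1-x)-k_b(1+x)}{2\sqrt2\,\omega}+Rf, \quad
  Rf(x)=\frac{\omega(x)}{\pi}\pv\int_I\frac{f(y)dy}{\omega(y)(y-x)}.
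\end{align}
The Hilbert transform is bounded on $L^q$ with any Muckenhoupt $A_q$ weight \cite{HMW73}, and $\min\{|1-x^2|,1\}^{q/2}$ is such a weight if $q>2$. So $R$ is bounded on $L^q(I)$ for all $2<q<\infty$. The primitive of $Rf$ is thus H\"older continuous with every exponent less than one, and (i) follows by integrating \eqref{2.split}. If $k_a=k_b=K$, the first term in \eqref{2.split} equals $\pa_xw_I$, which gives (ii).

By \eqref{2.split}, both sides of \eqref{2.irwin} are continuous with respect to $f\in L^4(I)$, so we may assume that $f\in C_0^\infty(I)$. For $\xi=1+x$, we use \eqref{2.ux} and symmetrize in $x$ and $y$:
\begin{align*}
  \int_I\xi f\pa_xu\,dx
  = -\frac{1}{2\pi}\int_I\int_I\frac{(1+x)(1+y)}{\omega(x)\omega(y)}f(x)f(y)dxdy
  = -\frac\pi4k_b^2.
\end{align*}
Reflection gives the case $\xi=1-x$, and (iii) follows by linearity.
\end{proof}

We call a function $v$ {\em flat} at a finite endpoint $z$ of an interval $J$ if $v(x)=o(|x-z|^{1/2})$ as $x\to z$ in $J$.

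\begin{lemma}[Liouville theorem]\label{lem.liou}
Let $v\in C(\R)$ satisfy $|v(x)|\le C(1+|x|^\gamma)$ for some $0<\gamma<1$, and let $\pa_xAv=0$ in an open interval $J$.
\begin{itemize}
\item[\rm (i)] If $J=\R$, then $v$ is constant.
\item[\rm (ii)] Let $v\ge0$ outside $J$ and let $v$ be flat at one endpoint of $J$. Assume that the other endpoint is infinite, or that $v$ is flat there, or that $v$ vanishes beyond it. Then $v\le0$ in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be the constant value of $Av$ in $J$, and let $J'=(\alpha,\beta)\subset J$ be bounded. The function $v-c\omega_{J'}$ is continuous and $A$-harmonic in $J'$. Hence it is given by Riesz's Poisson formula; see, e.g., \cite{Buc16}. (For distributional solutions, one applies the formula to mollifications on slightly smaller intervals.) This means that
\begin{align}\label{2.poisson}
  \frac{v}{\omega_{J'}} = c+\varphi_-+\varphi_+\ \mbox{ in }J', \quad
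  \varphi_\pm(x)=\frac1\pi\int_{S_\pm}
  \frac{v(y)dy}{\sqrt{(y-\alpha)(y-\beta)}\,|x-y|},
\end{align}
where $S_-=(-\infty,\alpha)$ and $S_+=(\beta,\infty)$.

For (i), fix $x_1<x_2$ and take $J'=(-L,L)$. The growth bound gives $\varphi_\pm(x_2)-\varphi_\pm(x_1)=O(L^{\gamma-2})$. We evaluate \eqref{2.poisson} at $x_1$ and $x_2$, subtract, multiply by $L$, and let $L\to\infty$. This yields $v(x_1)=v(x_2)$.

For (ii), we may assume that $v$ is flat at the left endpoint $\alpha$ of $J$. If $J$ is bounded, we take $J'=J$. Since $v\ge0$ outside $J$, the functions $\varphi_\pm$ are convex, and $\varphi_-$ is nonincreasing. If $v$ is flat at $\beta$, the convex function $v/\omega_J$ tends to zero at both ends. If $v$ vanishes beyond $\beta$, then $v/\omega_J$ is nonincreasing and tends to zero at $\alpha$. In both cases, $v\le0$ in $J$.

If $J=(\alpha,\infty)$, we take $J'=(\alpha,L)$ and $\alpha<x_1<x_2$. Again $\varphi_-$ is nonincreasing, and $\varphi_+(x_2)-\varphi_+(x_1)=O(L^{\gamma-2})$. Multiplying by $L^{1/2}$ and letting $L\to\infty$, we find that
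\begin{align*}
  \frac{v(x_2)}{\sqrt{x_2-\alpha}}\le\frac{v(x_1)}{\sqrt{x_1-\alpha}}.
\end{align*}
The limit $x_1\to\alpha$ gives $v(x_2)\le0$.
\end{proof}


\section{The inequality of Bernis type}\label{sec.bernis}

We prove Theorem \ref{thm.bernis} by contradiction. Note that $1/2<\gamma<1$. If $u$ is replaced by $c\,u(\cdot/L)$, both sides of the inequality are multiplied by $c^{n+2}L^{-3}$, and the hypotheses hold with a new interval and a new $K$. So if the theorem is false, there are $u_k$, $I_k=(a_k,b_k)$, and $K_k\ge0$ with the following properties. With $w_k=K_k|I_k|^{-1/2}\omega_{I_k}$ and $r_k=u_k-w_k$,
\begin{align}\label{3.contra}
  [r_k]_\gamma=1, \quad |r_k(1)-r_k(0)|\ge\frac12, \quad
  \int_{\{u_k>0\}}u_k^n|\pa_xAu_k|^2dx\to0.
\end{align}
We pass to subsequences without further mention.

\subsection*{Step 1: The limit of $r_k$}
One of the points $0$, $1$ lies in $I_k$. Thus $a_k\to a\in[-\infty,1]$ and $b_k\to b\in[0,\infty]$. Let $I=(a,b)$. We set $c_k=r_k(0)$ if $I=\R$ and $c_k=0$ otherwise. In both cases, $r_k-c_k$ vanishes at a point that stays bounded, so $|r_k(x)-c_k|\le C(1+|x|^\gamma)$. By the Arzel\`a--Ascoli theorem, $r_k-c_k\to r$ locally uniformly, where $[r]_\gamma\le1$ and $r$ is not constant. Since $r$ vanishes outside $I$, the interval $I$ is not empty, and $r$ is flat at its finite endpoints.

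It suffices to prove that
\begin{align}\label{3.goal}
  \pa_xAr=0\quad\mbox{in }I.
\end{align}
Indeed, Lemma \ref{lem.liou}, applied to $r$ and $-r$, then shows that $r$ is constant, which is a contradiction. We know that $\pa_xAr_k=\pa_xAu_k$ in $I_k$. Hence \eqref{3.goal} follows from \eqref{3.contra} if
\begin{align}\label{3.infty}
  u_k\to\infty\quad\mbox{locally uniformly in }I.
\end{align}
From now on, we assume that no subsequence satisfies \eqref{3.infty}.

\subsection*{Step 2: The limit of $u_k$}
We claim that $u_k\le C(1+|x|^\gamma)$ and that $u_k\to v=r+w$ locally uniformly in $\R$, where $w$ is smooth in $I$, vanishes outside $I$, and satisfies $\pa_xAw=0$ in $I$.

Fix $x_0\in I$, with $x_0=0$ if $I=\R$, and let $d_k=\dist(x_0,\pa I_k)$. Then $w_k=w_k(x_0)\theta_k$, where
\begin{align}\label{3.theta}
  \theta_k(x)=\bigg(\frac{(x-a_k)(b_k-x)}{(x_0-a_k)(b_k-x_0)}\bigg)_+^{1/2}, \quad
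  |\theta_k(x)-1|\le C\min\bigg\{\frac{|x-x_0|}{d_k},\frac{|x-x_0|^{1/2}}{d_k^{1/2}}\bigg\}.
\end{align}

Let $I\neq\R$. Then $\theta_k$ converges locally uniformly to a function that is smooth and positive in $I$ and zero elsewhere. The sequence $w_k(x_0)$ is bounded, since otherwise \eqref{3.infty} would hold. The claim follows with $w=\lim w_k$.

Let $I=\R$. Then $d_k\to\infty$, $\theta_k\to1$ locally uniformly, and $|c_k|\le d_k^\gamma$. If $w_k(0)\ge2d_k^\gamma$ along a subsequence, then $u_k(x)\ge(2\theta_k(x)-1)d_k^\gamma-|x|^\gamma$, and \eqref{3.infty} holds. Hence $w_k(0)\le2d_k^\gamma$ for large $k$. Because $1/2<\gamma<1$, we infer from \eqref{3.theta} that $|w_k(x)-w_k(0)|\le C|x|^\gamma$ and that $w_k-w_k(0)\to0$ locally uniformly. Thus $u_k-u_k(0)\to r$. The sequence $u_k(0)$ is bounded, again because \eqref{3.infty} fails. The claim follows with a constant $w$.

\subsection*{Step 3: Conclusion}
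The function $v$ is nonnegative and vanishes outside $I$. By \eqref{3.contra}, $\pa_xAv=0$ in $\{v>0\}$. Suppose that a component $J$ of $\{v>0\}$ has an endpoint in $I$. At every such endpoint, $v$ is flat, since it vanishes there and is locally $\gamma$-H\"older continuous in $I$. The other endpoint of $J$ is infinite, or lies in $I$, or is an endpoint of $I$, beyond which $v$ vanishes. Lemma \ref{lem.liou} (ii) gives $v\le0$ in $J$, which is impossible.

Consequently, either $v\equiv0$ or $v>0$ in $I$. In both cases, $\pa_xAv=0$ in $I$. Since $r=v-w$, we obtain \eqref{3.goal}, and Theorem \ref{thm.bernis} is proved.


\section{Approximate solutions}\label{sec.approx}

In the rest of the paper, the assumptions of Theorem \ref{thm.main} hold. Constants may depend on $K$, $u_0$, $I_0$, and $\|h\|_{L^\infty(0,\infty)}$.

\subsection{Time discretization}

Let $0<\eps\le1/2$ and $0<\tau\le\eps^6$. We set $M_j=M(j\tau)$ and $h_j=(M_j-M_{j-1})/\tau$. Capital letters denote primitives, $U(x)=\int_{-\infty}^xu\,dy$. Given $(u_{j-1},I_{j-1})$, we define $m_{j-1}=(u_{j-1}+\eps)^3$ and choose $(u_j,I_j)$ as a minimizer of
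\begin{align}\label{4.min}
  E(u,I)+\frac{1}{2\tau}\int_\R
  \frac{(U-U_{j-1}-\tau h_j\mathbf{1}_{\{x>0\}})^2}{m_{j-1}}dx.
\end{align}
The minimum is taken over all bounded open intervals $I$ and all nonnegative $u\in X(I)$ of mass $M_j$. If $h\not\equiv0$, we also require that $u$ is even and $I$ is symmetric.

A minimizer exists. Along a minimizing sequence, $|I|$ and $B(u,u)$ are bounded. The intervals stay in a bounded set. This is clear in the symmetric case, and for $h\equiv0$ the integrand equals $M_0^2/\eps^3$ between $I$ and $I_{j-1}$. Hence, for a subsequence, the endpoints converge, and $u$ converges weakly in $H^{1/2}(\R)$ and strongly in $L^2(\R)$. The limit is admissible, and it minimizes \eqref{4.min} by lower semicontinuity.

We define the chemical potential $\mu_j$, a Lipschitz function on $\R$, by
\begin{align}\label{4.mu}
  \tau m_{j-1}\pa_x\mu_j = U_j-U_{j-1}-\tau h_j\mathbf{1}_{\{x>0\}}, \quad
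  \int_\R\mu_ju_jdx=B(u_j,u_j).
\end{align}
It is even in the symmetric case. In the sense of distributions,
\begin{align}\label{4.eq}
  \frac{u_j-u_{j-1}}{\tau}=\pa_x(m_{j-1}\pa_x\mu_j)+h_j\delta_0.
\end{align}
We abbreviate $E_j=E(u_j,I_j)$ and $D_j=\int_\R m_{j-1}|\pa_x\mu_j|^2dx$, with $D_0=0$. The minimal value of \eqref{4.min} is $E_j+\tau D_j/2$.

\subsection{The pressure and the tip condition}

The next lemma carries out the argument of \cite{JuLi24} described in Section \ref{sec.key}.

\begin{lemma}[Estimate for the pressure]\label{lem.mu}
For $j\ge1$, there is $\lambda_j\in L^\infty(I_j)$ such that
\begin{align}\label{4.obst}
  Au_j=\mu_j+\lambda_j, \quad \lambda_ju_j=0, \quad
  0\le\lambda_j\le\|\mu_j\|_{L^\infty(I_j)}\quad\mbox{in }I_j.
\end{align}
Moreover,
\begin{align}\label{4.mubound}
  \|\mu_j\|_{L^\infty(I_j)}\le 2E_j/M_0+\eps^{-3/2}|I_j|^{1/2}D_j^{1/2}.
\end{align}
\end{lemma}

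\begin{proof}
We omit the index $j$. By \eqref{4.mu}, the average of $\mu$ with the weight $u$ lies between $0$ and $2E/M_0$. The oscillation of $\mu$ in $I$ is at most $\eps^{-3/2}|I|^{1/2}D^{1/2}$. This gives \eqref{4.mubound}.

Varying $u$ in \eqref{4.min} with $I$ fixed, we obtain $B(u,v-u)\ge\int_I\mu(v-u)dx$ for all admissible $v$. By the normalization in \eqref{4.mu}, this is equivalent to $B(u,v)\ge\int_I\mu v\,dx$, which is homogeneous in $v$. So the mass constraint on $v$ can be dropped. The symmetry constraint can be dropped as well, since both sides depend only on the even part of $v$. Thus $u$ is the unique solution of the variational inequality on the cone $\{v\in X(I):v\ge0\}$.

For $\sigma>0$, let $v_\sigma$ minimize $\frac12B(v,v)-\int_I\mu v\,dx+\frac{1}{2\sigma}\int_Iv_-^2dx$ in $X(I)$, where $v_-=\max\{-v,0\}$. Then $Av_\sigma=\mu+\lambda_\sigma$ in $I$ with $\lambda_\sigma=(v_\sigma)_-/\sigma$. Let $S=\|\mu\|_{L^\infty(I)}$. The test function $-(\lambda_\sigma-S)_+$ is a nondecreasing function of $v_\sigma$, and \eqref{2.sv} shows that
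\begin{align*}
  \int_I(\lambda_\sigma-S)_+^2dx\le\int_I(\mu+\lambda_\sigma)(\lambda_\sigma-S)_+dx\le0.
\end{align*}
Therefore, $0\le\lambda_\sigma\le S$. Along a sequence $\sigma\to0$, we have $\lambda_\sigma\rightharpoonup^*\lambda$ in $L^\infty(I)$ and $v_\sigma\to v$ weakly in $X(I)$ and strongly in $L^2(I)$. The limit satisfies $Av=\mu+\lambda$, $v\ge0$, and $\int_I\lambda v\,dx=0$. So $v$ solves the variational inequality, and $v=u$.
\end{proof}

In particular, Lemma \ref{lem.lin} applies to $u_j$, and $Au_j=\mu_j$ in the open set $\{u_j>0\}$.

\begin{lemma}[Discrete tip condition]\label{lem.tip}
For $j\ge1$, both coefficients \eqref{2.k} of $u_j$ are equal to $K$. Consequently,
\begin{align}\label{4.bernis}
  [u_j-w_{I_j}]_{3/5}^5\le C\int_{I_j}u_j^3|\pa_x\mu_j|^2dx.
\end{align}
\end{lemma}

\begin{proof}
We omit the index $j$ and write $I=(a,b)$. Let $\xi$ be affine, with $\xi(x)=x$ in the symmetric case. We transport the interval $I$ and the measure $u\,dx$ by the map $x\mapsto x+\sigma\xi(x)$, where $|\sigma|$ is small. The new pair is admissible. Its length is $(1+\sigma\xi')|I|$, and its elastic energy is $\frac12(1+\sigma\xi')^{-2}B(u,u)$. The derivative of its primitive at $\sigma=0$ is $-\xi u$ in $L^2(\R)$. Minimality implies that
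\begin{align*}
  \int_I\xi u\pa_x\mu\,dx=\xi'\bigg(\frac{\pi K^2}{8}|I|-B(u,u)\bigg).
\end{align*}
Since $\pa_xu=0$ a.e.\ in $\{u=0\}$, we have $\lambda\pa_xu=0$. We integrate by parts and use \eqref{4.mu}:
\begin{align*}
  \int_I\xi Au\,\pa_xu\,dx = -\int_I\xi u\pa_x\mu\,dx-\xi'B(u,u)
  = -\frac{\pi K^2}{8}\big(\xi(b)-\xi(a)\big).
\end{align*}
A comparison with \eqref{2.irwin} gives $k_a^2=k_b^2=K^2$; in the symmetric case, we use here that $k_a=k_b$. Both coefficients are nonnegative because $u\ge0$. Estimate \eqref{4.bernis} now follows from Lemma \ref{lem.lin} (ii) and Theorem \ref{thm.bernis}.
\end{proof}

\subsection{Estimates for fixed $\eps$}

If $h\not\equiv0$, we write $I_j=(-b_j,b_j)$. By \eqref{2.dec},
\begin{align}\label{4.b}
  M_0(\pi E_j)^{-1/2}\le b_j\le CE_j.
\end{align}

\begin{lemma}[Discrete energy inequality]\label{lem.energy}
If $h\equiv0$, then $E_j+\frac\tau2D_j\le E_{j-1}$. Otherwise, for every $0<\varrho\le b_{j-1}$,
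\begin{align}\label{4.energy}
  E_j+\frac\tau2D_j\le E_{j-1}+C\tau h_j\bigg(\frac{\tau}{\varrho^2}
  +\frac{1}{\varrho^2}\int_{-\varrho}^\varrho u_{j-1}dx
  +\int_{-\varrho}^\varrho\frac{dx}{m_{j-1}}\bigg).
\end{align}
In both cases,
\begin{align}\label{4.crude}
  E_j+\frac\tau2D_j\le(1+C\tau\eps^{-3})E_{j-1}.
\end{align}
\end{lemma}

\begin{proof}
For $h\equiv0$, we compare with $(u_{j-1},I_{j-1})$. Otherwise, we compare with $(u_{j-1}+\tau h_jf,I_{j-1})$, where $f=2\omega_{(-\varrho,\varrho)}/(\pi\varrho^2)$ has unit mass. By \eqref{2.omega},
\begin{align*}
  B(f,f)=\frac{2}{\pi\varrho^2}, \quad
  B(u_{j-1},f)\le\frac{2}{\pi\varrho^2}\int_{-\varrho}^\varrho u_{j-1}dx.
\end{align*}
The numerator in \eqref{4.min} is at most $\tau^2h_j^2$ and vanishes for $|x|>\varrho$. This proves \eqref{4.energy}. To obtain \eqref{4.crude}, we choose $\varrho=b_{j-1}$ and use \eqref{4.b} together with $M_{j-1}^2/b_{j-1}^2\le\pi E_{j-1}$.
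\end{proof}

\begin{lemma}[Estimates for the time differences]\label{lem.time}
Assume that $E_j\le N$ for $j\le j^*$ and $\sum_{j\le j^*}\tau D_j\le N$. Then there are constants, depending on $N$ but not on $\eps$, $\tau$, or $j^*$, such that for $0\le i<j\le j^*$ with $(j-i)\tau\le1$ and for $1\le q<\infty$,
\begin{align}
  C^{-1}\le|I_j|\le C, \quad \|u_j\|_{L^q(\R)}\le C_q, \quad
  \|m_{j-1}\pa_x\mu_j\|_{L^1(\R)} &\le CD_j^{1/2}, \label{4.L1} \\
  \|u_j-u_i\|_{L^2(\R)} &\le C((j-i)\tau)^{1/8}. \label{4.L2}
\end{align}
Furthermore, $|x|\le C(1+j\tau)$ for all $x\in I_j$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{2.dec} and \eqref{2.sob}. The function $\pa_x\mu_j$ vanishes outside the convex hull of $I_j\cup I_{j-1}$. This hull has bounded length, since a gap of length $g$ between the two intervals can occur only if $h\equiv0$, and then $M_0^2g\le\tau D_j\le N$. The Cauchy--Schwarz inequality gives the third bound.

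Let $\sigma=(j-i)\tau$ and $f=u_j-u_i$. Summing \eqref{4.eq} and using \eqref{4.L1}, we see that the Fourier transform satisfies $|\widehat f(\eta)|\le C(1+|\eta|)\sigma^{1/2}$. Since $B(f,f)\le C$, splitting the frequencies at $|\eta|=L\ge1$ yields $\|f\|_{L^2(\R)}^2\le C(L^3\sigma+L^{-1})$. The choice $L=\sigma^{-1/4}$ proves \eqref{4.L2}.

The last statement is clear in the symmetric case. If $h\equiv0$, the center of mass lies in $I_j$, and by \eqref{4.L1} it moves by at most $C\tau D_j^{1/2}$ in step $j$.
\end{proof}

The mobility in $D_j$ is taken from the previous step, while \eqref{4.bernis} involves $u_j$. We remove this mismatch by choosing $\tau$ much smaller than $\eps$. We use the elementary inequality
\begin{align}\label{4.interp}
  \|f\|_{L^\infty(\R)}^2\le C\|f\|_{L^2(\R)}[f]_{1/2}.
\end{align}

\begin{lemma}[Choice of the time step]\label{lem.tau}
For every $\eps$, there is $\tau\in(0,\eps^6]$ such that for all $j\ge1$ with $j\tau\le1/\eps$,
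\begin{align}\label{4.m}
  \|m_j-m_{j-1}\|_{L^4(\R)}\le\eps^6.
\end{align}
If, in addition, $j\ge2$ and $D_j+D_{j-1}\le\eps^{-4}$, then
\begin{align}\label{4.good}
  \|u_j-u_{j-1}\|_{L^\infty(\R)}\le\eps, \quad D(u_j)\le D_j, \quad
  [u_j-w_{I_j}]_{3/5}^5\le CD_j,
\end{align}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By \eqref{4.crude}, Lemma \ref{lem.time} applies for $j\tau\le1/\eps$ with a number $N$ that depends on $\eps$ but not on $\tau$. Interpolation between \eqref{4.L1} and \eqref{4.L2} shows that $\|u_j-u_{j-1}\|_{L^q(\R)}\to0$ as $\tau\to0$, uniformly in $j$, for every $2\le q<\infty$. This gives \eqref{4.m} for small $\tau$.

If $j\ge2$ and $D_j+D_{j-1}\le\eps^{-4}$, Lemmas \ref{lem.mu} and \ref{lem.lin} (i) bound $[u_j]_{1/2}$ and $[u_{j-1}]_{1/2}$ independently of $\tau$. The first estimate in \eqref{4.good} then follows for small $\tau$ from \eqref{4.interp} and \eqref{4.L2}. It implies that $u_j^3\le m_{j-1}$. This gives the second estimate and, by \eqref{4.bernis}, the third.
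\end{proof}

From now on, $\tau=\tau(\eps)$ is fixed as in Lemma \ref{lem.tau}.


\section{The limit $\eps\to0$}\label{sec.eps}

We first bound the energy independently of $\eps$. Then we pass to the limit in the equation and in the tip condition, and finally we show that the limit is positive between the tips.

\subsection{Estimates uniform in $\eps$}

Fix $T>0$. We consider $\eps\le1/(T+1)$ and indices with $j\tau\le T+1$. Constants may depend on $T$ but not on $\eps$.

Let $\zeta_0\in C_0^\infty(-1,1)$ be even, nonincreasing on $[0,1)$, and equal to one on $[-1/2,1/2]$. For $x_0\in\R$ and $0<\rho\le1$, we define
\begin{align*}
  \zeta(x)=\zeta_0\Big(\frac{x-x_0}{\rho}\Big), \quad
  G(z)=\frac{1}{2(z+\eps)}, \quad Y_j=\int_\R\zeta^2G(u_j)dx.
\end{align*}
For $j\ge1$, we also set $y_j=u_j(0)+\eps$.

\begin{lemma}[Local entropy inequality]\label{lem.entropy}
If $j\ge1$ and $[x_0-\rho,x_0+\rho]\subset I_j$, then
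\begin{align}\label{5.entropy}
  \frac{Y_j-Y_{j-1}}{\tau}+\frac12B(\zeta\pa_xu_j,\zeta\pa_xu_j)
  +\frac{h_j\zeta(0)^2}{2y_j^2}
  \le C\bigg(\frac{1}{\rho^4}+D_j+\frac{(D_jY_j)^{1/2}}{\rho}\bigg).
\end{align}
\end{lemma}

\begin{proof}
We write $u$, $\mu$, $\lambda$ for $u_j$, $\mu_j$, $\lambda_j$, and set $S=B(\zeta\pa_xu,\zeta\pa_xu)$. We first show that
\begin{align}\label{5.coerc}
  S\le\int_\R\zeta^2\pa_x\mu\,\pa_xu\,dx+C\rho^{-4}.
\end{align}
Let $\pa^\sigma f=(f(\cdot+\sigma)-f)/\sigma$ and $v=\pa^\sigma u$ for small $\sigma>0$. The definition of $B$ gives
\begin{align*}
  B(\zeta v,\zeta v)=B(v,\zeta^2v)+\frac{1}{2\pi}\int_\R\int_\R v(x)v(y)Q(x,y)dxdy,
  \quad Q=\bigg(\frac{\zeta(x)-\zeta(y)}{x-y}\bigg)^2.
\end{align*}
The kernel $Q$ is smooth, and $|\pa_x\pa_yQ|\le C\rho^{-4}$. After moving both difference quotients onto $Q$, the double integral is bounded by $CM_j^2\rho^{-4}$. Since $u,\lambda\ge0$ and $\lambda u=0$, we have $\pa^\sigma\lambda\,\pa^\sigma u\le0$. Thus \eqref{4.obst} yields $B(v,\zeta^2v)\le\int_\R\zeta^2\pa^\sigma\mu\,\pa^\sigma u\,dx$. As $u\in H^1_{\rm loc}(I_j)$, the limit $\sigma\to0$ proves \eqref{5.coerc}.

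Next, we test \eqref{4.eq} with $\zeta^2G'(u)$. The function $G$ is convex and $G''(u)=1/m_j$, so
\begin{align*}
  \frac{Y_j-Y_{j-1}}{\tau}+\frac{h_j\zeta(0)^2}{2y_j^2}
  &\le-\int_\R\zeta^2\pa_x\mu\,\pa_xu\,dx
  +\int_\R\zeta^2\frac{m_j-m_{j-1}}{m_j}\pa_x\mu\,\pa_xu\,dx \\
  &\phantom{xx}-2\int_\R m_{j-1}\pa_x\mu\,G'(u)\zeta\zeta'dx.
\end{align*}
The first term on the right is at most $-S+C\rho^{-4}$. By \eqref{4.m} and \eqref{2.sob}, the second one is at most
\begin{align*}
  \eps^3\|\pa_x\mu\|_{L^2(\R)}\|\zeta\pa_xu\|_{L^4(\R)}
  \le CD_j^{1/2}S^{1/2}\le\frac S2+CD_j.
\end{align*}
For the third term, we use $m_jG'(u)^2=G(u)/2$, $G'(u)^2\le\eps^{-4}$, and \eqref{4.m} to find that $\int_\R\zeta^2m_{j-1}G'(u)^2dx\le Y_j+C$. So this term is bounded by $C\rho^{-1}D_j^{1/2}(Y_j+1)^{1/2}$, and \eqref{5.entropy} follows.
\end{proof}

\begin{lemma}[Uniform energy bound]\label{lem.unif}
There is $N_T>0$ such that, for all sufficiently small $\eps$,
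\begin{align*}
  \max_{j\tau\le T+1}E_j\le N_T, \quad \sum_{j\tau\le T+1}\tau D_j\le N_T.
\end{align*}
\end{lemma}

\begin{proof}
If $h\equiv0$, this follows from Lemma \ref{lem.energy} with $N_T=2E_0$. Let $h\not\equiv0$. For $N\ge1$, we set $\rho_N=\min\{1,M_0/2\}N^{-1/2}$. By \eqref{4.b}, $E_j\le N$ implies that $\rho_N<b_j$. Let $Y_j^N$ be the entropy with $x_0=0$ and $\rho=\rho_N$; it is nonincreasing in $N$. The constants $C$ in this proof do not depend on $N$.

{\em Step 1: The work of the source.} Let $j\ge3$, $E_{j-1}\le N$, and $D_j^*=D_j+D_{j-1}+D_{j-2}$. We claim that, if $\eps$ is small depending on $N$,
\begin{align}\label{5.work}
  E_j-E_{j-1}+\frac\tau2D_j\le\frac{\tau}{12}D_j^*
  +C\tau\bigg(N+\frac{h_j^{1/2}}{y_j}\bigg).
\end{align}
If $D_j^*>\eps^{-4}$, this follows from \eqref{4.crude} as soon as $CN\eps\le1/12$. Otherwise, \eqref{4.good} holds for $j$ and $j-1$. Let $y=y_{j-1}$. Then $y_j\le y+\eps\le2y$, and since $[w_I]_{1/2}\le K$ for every $I$,
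\begin{align*}
  |u_{j-1}(x)-u_{j-1}(0)|\le K|x|^{1/2}+C(D_j^*)^{1/5}|x|^{3/5}.
\end{align*}
We apply \eqref{4.energy} with
\begin{align*}
  \varrho=\min\big\{\rho_N,\ cy^2,\ cy^{5/3}(1+D_j^*)^{-1/3}\big\},
\end{align*}
where $c>0$ is a constant so small that $y/2\le u_{j-1}+\eps\le2y$ in $(-\varrho,\varrho)$. We estimate the three terms in the parentheses in \eqref{4.energy}. Since $y\ge\eps$, we have $\varrho\ge\min\{\rho_N,c\eps^3/2\}$, so the first term is at most $CN$. The second term is at most $CN$ if $\varrho=\rho_N$, by the bound on the mass, and it is at most $4y/\varrho$ in any case. The third term is at most $C\varrho/y^3\le C/y$. Hence the left-hand side of \eqref{5.work} is bounded by
\begin{align*}
  C\tau h_j\big(N+y^{-1}+(1+D_j^*)^{1/3}y^{-2/3}\big).
\end{align*}
Young's inequality, the boundedness of $h$, and $y_j\le2y$ give \eqref{5.work}.

{\em Step 2: Iteration in time.} We call an index $i$ {\em $N$-controlled} if
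\begin{align*}
  \max_{j\le i}E_j\le N, \quad \sum_{j\le i}\tau D_j\le N, \quad Y_i^N\le N^2.
\end{align*}
Since $1/u_0\in L^1_{\rm loc}(I_0)$, the index $0$ is $N$-controlled for some $N$ independent of $\eps$. We claim that there are $L\ge41$ and $T_0\in(0,1]$, independent of $N$ and $\eps$, with the following property. If $i$ is $N$-controlled and $\eps$ is small depending on $N$, then every $l\ge i$ with $(l-i)\tau\le T_0$ is $LN$-controlled and satisfies $E_l\le5N$. Finitely many applications of this claim prove the lemma.

We use induction on $l$, the case $l=i$ being clear. Set $N'=LN$, and let $\eps$ be so small that Step 1 applies with $N'$ and that $C\tau\eps^{-3}N'\le1$ in \eqref{4.crude}. If the claim holds up to $l-1$, then $E_l\le5N+1\le N'$. So Lemma \ref{lem.entropy} applies with $\rho=\rho_{N'}$ for $i<j\le l$. Define
\begin{align*}
  \Sigma=\sum_{j=i+1}^l\tau D_j, \quad P=\sum_{j=i+1}^l\frac{\tau h_j}{y_j^2}, \quad
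  \overline Y=\max_{i\le j\le l}Y_j^{N'}.
\end{align*}
We sum \eqref{5.entropy}. Its last term contributes at most $C(N'T_0\Sigma\overline Y)^{1/2}$, and Young's inequality leads to
\begin{align}\label{5.Y}
  \overline Y+P\le C_1\big(N^2+T_0(N')^2+\Sigma+T_0N'\Sigma\big).
\end{align}
Next, we sum \eqref{5.work}, using \eqref{4.crude} instead if $j\le2$. With \eqref{5.Y}, this gives
\begin{align*}
  E_l+\frac\Sigma4\le4N+CT_0N'+C(T_0P)^{1/2}\le4N+C_2T_0^{1/2}(N'+\Sigma).
\end{align*}
The constants $C_1,C_2\ge1$ do not depend on $L$ or $T_0$. We choose $L=\max\{41,(82C_1)^{1/2}\}$ and $T_0=(C_2L)^{-2}$. Then $E_l+\Sigma/8\le5N$, so $E_l\le5N$ and $\sum_{j\le l}\tau D_j\le41N\le N'$. Finally, \eqref{5.Y} gives $\overline Y\le82C_1N^2\le(N')^2$, which closes the induction.
\end{proof}

\subsection{Passage to the limit}

For $(j-1)\tau<t\le j\tau$, we define
\begin{align*}
  & u^\eps(t)=u_j, \quad I^\eps(t)=I_j, \quad m^\eps(t)=m_{j-1}, \\
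  & Z^\eps(t)=m_{j-1}^{1/2}\pa_x\mu_j, \quad \Lambda^\eps(t)=D_j+D_{j-1},
\end{align*}
and we set $u^\eps(0)=u_0$. By Lemma \ref{lem.unif}, $(Z^\eps)$ is bounded in $L^2(\R\times(0,T))$ and $(\Lambda^\eps)$ is bounded in $L^1(0,T)$. By Lemma \ref{lem.time}, the functions $u^\eps(t)$, $t\le T$, are bounded in $H^{1/2}(\R)$ and supported in a fixed compact set, and
\begin{align*}
  \|u^\eps(t)-u^\eps(s)\|_{L^2(\R)}\le C(|t-s|+\tau)^{1/8}.
\end{align*}
The Arzel\`a--Ascoli argument and interpolation provide a sequence $\eps\to0$ such that, for all $T>0$ and $1\le q<\infty$,
\begin{align}\label{5.conv}
  \sup_{t\le T}\|u^\eps(t)-u(t)\|_{L^q(\R)}\to0, \quad
  Z^\eps\rightharpoonup Z\quad\mbox{weakly in }L^2(\R\times(0,T)).
\end{align}
The limit $u\in C([0,\infty);L^2(\R))$ is nonnegative, has mass $M(t)$, and satisfies $u(0)=u_0$ and Definition \ref{def} (i). Moreover, $(m^\eps)^{1/2}\to u^{3/2}$ in $L^2_{\rm loc}(\R\times[0,\infty))$. Summing the first identity in \eqref{4.mu}, we obtain in the limit, for $0\le t_1<t_2$,
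\begin{align}\label{5.U}
  U(t_2)-U(t_1)=\int_{t_1}^{t_2}\big(u^{3/2}Z+h\mathbf{1}_{\{x>0\}}\big)dt
  \quad\mbox{a.e.\ in }\R.
\end{align}

We also need uniform convergence in space. Fix $N\ge1$. For small $\eps$, estimates \eqref{4.good} show that
\begin{align*}
  [u^\eps(t)]_{1/2}\le CN^{1/5}, \quad
  \|u^\eps(t)-u^\eps(t-\tau)\|_{L^\infty(\R)}\le\eps
\end{align*}
whenever $\tau<t<T$ and $\Lambda^\eps(t)\le N$. The remaining times in $(0,T)$ have measure at most $\tau+C/N$. By \eqref{4.interp} and \eqref{5.conv}, $(u^\eps)$ is therefore a Cauchy sequence in measure on $(0,T)$ with respect to the supremum norm in $x$. For a further subsequence and a.e.\ $t>0$,
\begin{align}\label{5.unif}
  u^\eps(t)\to u(t), \quad m^\eps(t)\to u(t)^3\quad\mbox{uniformly in }\R.
\end{align}
Let $\Lambda=\liminf\Lambda^\eps$ along this subsequence. By Fatou's lemma, $\Lambda\in L^1(0,T)$ for all $T$. We call $t>0$ {\em good} if \eqref{5.unif} holds and $\Lambda(t)<\infty$. Almost every time is good. For all $t\ge0$, we define
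\begin{align*}
  I(t)=(a(t),b(t))=\{x\in\R:0<U(x,t)<M(t)\}.
\end{align*}
This is the interior of the convex hull of the support of $u(t)$.

\begin{lemma}[Tip condition]\label{lem.limtip}
For every good $t\le T$, we have $[u(t)-w_{I(t)}]_{3/5}^5\le C\Lambda(t)$. In particular, \eqref{1.reg} holds, $u(t)$ satisfies the two limit relations in Definition \ref{def} {\rm (ii)}, and
\begin{align}\label{5.hold}
  [u(t)]_{1/2}\le C(1+\Lambda(t))^{1/5}.
\end{align}
\end{lemma}

\begin{proof}
We choose a subsequence, depending on $t$, along which $\Lambda^\eps(t)\to\Lambda(t)$ and the endpoints of $I^\eps(t)$ converge to those of an interval $I'$. This interval is not empty, by \eqref{4.L1}. We infer from \eqref{4.good} that $[u(t)-w_{I'}]_{3/5}^5\le C\Lambda(t)$. Both $u(t)$ and $w_{I'}$ vanish outside $I'$, so
\begin{align*}
  |u(x,t)-w_{I'}(x)|\le C\Lambda(t)^{1/5}\dist(x,\pa I')^{3/5}.
\end{align*}
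Since $K>0$ and $3/5>1/2$, the function $u(t)$ is positive in $I'$ near both endpoints. Hence $I'=I(t)$, and all statements follow.
\end{proof}

\begin{lemma}[Identification of the flux]\label{lem.flux}
For a.e.\ $t>0$, we have $\pa_xAu(t)=u(t)^{-3/2}Z(t)$ in the sense of distributions in $\{u(t)>0\}$.
\end{lemma}

\begin{proof}
Let $J$ be a bounded open interval with rational endpoints and let $N\in\N$. Let $S$ be the set of good times $t<N$ such that $u^\eps(t)\ge1/N$ and $m^\eps(t)\ge1/N$ in $J$ for all $\eps\le1/N$ in our sequence. By \eqref{4.obst},
\begin{align*}
  \pa_xAu^\eps=(m^\eps)^{-1/2}Z^\eps\quad\mbox{in }J\times S.
\end{align*}
The factor $(m^\eps)^{-1/2}$ is bounded on this set and converges pointwise. So the right-hand side converges weakly in $L^2(J\times S)$ to $u^{-3/2}Z$. We test with $\psi(x)\chi(t)$, where $\psi\in C_0^\infty(J)$ and $\chi\in L^\infty(S)$, and use \eqref{5.conv} on the left-hand side. Letting $\psi$ run through a countable dense set, we obtain the identity in $J$ for a.e.\ $t\in S$. If $t$ is good and $\overline J\subset\{u(t)>0\}$, then $t\in S$ for some $N$, by \eqref{5.unif}. There are only countably many pairs $(J,N)$, and the lemma follows.
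\end{proof}

\subsection{Positivity between the tips}

It remains to prove that $\{u(t)>0\}=I(t)$ for a.e.\ $t$. Since $U$ is continuous, the set
\begin{align*}
  \mathcal O=\{(x,t):t\ge0,\ x\in I(t)\}
\end{align*}
is relatively open in $\R\times[0,\infty)$. Note that $I(0)=I_0$, because $u_0>0$ a.e.\ in $I_0$.

\begin{lemma}[Propagation of positivity]\label{lem.prop}
Let $0<\rho\le1$ and $[x_0-\rho,x_0+\rho]\times[t_1,t_2]\subset\mathcal O$. Assume that either $t_1=0$, or $t_1$ is good and $u(t_1)>0$ in $[x_0-\rho,x_0+\rho]$. Then $u(t)>0$ in $(x_0-\rho/2,x_0+\rho/2)$ for a.e.\ $t\in(t_1,t_2)$.
\end{lemma}

\begin{proof}
By \eqref{5.conv}, the primitives and the masses of $u^\eps$ converge uniformly. Thus, for small $\eps$, the interval $[x_0-\rho,x_0+\rho]$ lies in $I^\eps(t)$ for all $t\in[t_1,t_2]$, and Lemma \ref{lem.entropy} applies. The entropy of $u^\eps(t_1)$ is bounded uniformly in $\eps$, either by the assumption on $u_0$ or by \eqref{5.unif}. The discrete Gronwall inequality and Lemma \ref{lem.unif} give
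\begin{align*}
  \sup_{t_1\le t\le t_2}\int_\R\frac{\zeta^2dx}{u^\eps(t)+\eps}
  +\int_{t_1+\tau}^{t_2}B(\zeta\pa_xu^\eps,\zeta\pa_xu^\eps)dt\le C.
\end{align*}
By Fatou's lemma, $\zeta^2/u(t)\in L^1(\R)$ and $\zeta\pa_xu(t)\in H^{1/2}(\R)$ for a.e.\ good $t\in(t_1,t_2)$.

Fix such a time, and suppose that $u(z,t)=0$ for some $z$ with $|z-x_0|<\rho/2$. The characteristic function of an interval of length $\sigma\le1/2$ has norm at most $C\sigma|\log\sigma|^{1/2}$ in $H^{-1/2}(\R)$. Hence
\begin{align*}
  u(z+\sigma,t)=\int_z^{z+\sigma}\zeta\pa_xu\,dx\le C(t)\sigma|\log\sigma|^{1/2}
  \quad\mbox{for small }\sigma>0.
\end{align*}
Then $1/u(t)$ is not integrable near $z$, which is a contradiction.
\end{proof}

\begin{lemma}[No flux through a zero]\label{lem.noflux}
Let $x_0\in\R$, with $x_0\le0$ if $h\not\equiv0$. If $u(x_0,t)=0$ for all good $t\in(t_1,t_2)$, then $U(x_0,t_1)=U(x_0,t_2)$.
\end{lemma}

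\begin{proof}
By \eqref{5.hold}, $u(x,t)\le C(1+\Lambda(t))^{1/5}|x-x_0|^{1/2}$ for these times. We average \eqref{5.U} over $(x_0-\sigma,x_0)$, where the source term vanishes:
\begin{align*}
  \frac1\sigma\int_{x_0-\sigma}^{x_0}|U(x,t_2)-U(x,t_1)|dx
  \le C\sigma^{1/4}\int_{t_1}^{t_2}(1+\Lambda)^{3/10}\|Z\|_{L^2(\R)}dt.
\end{align*}
The time integral is finite, and the limit $\sigma\to0$ gives the result.
\end{proof}

\begin{lemma}[Positivity]\label{lem.pos}
For a.e.\ $t>0$, we have $u(t)>0$ everywhere in $I(t)$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)\in\mathcal O$ with $t_0>0$. We show that Lemma \ref{lem.prop} applies with some $\rho>0$ and $t_1<t_0<t_2$. In the symmetric case, we may assume that $x_0\le0$. Define
\begin{align*}
  t_*=\inf\big\{t\in[0,t_0]:\{x_0\}\times[t,t_0]\subset\mathcal O\big\}<t_0.
\end{align*}
If there is a good time $t_1\in(t_*,t_0)$ with $u(x_0,t_1)>0$, we use this time. The numbers $\rho$ and $t_2$ exist because $\mathcal O$ is open and $u(t_1)$ is continuous.

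Otherwise, Lemma \ref{lem.noflux} gives $U(x_0,t_*)=U(x_0,t_0)>0$. We also have $U(x_0,t_*)<M(t_*)$. For $h\equiv0$, this holds since the mass is constant, and in the symmetric case since $U(x_0,t_*)\le M(t_*)/2$. Thus $(x_0,t_*)\in\mathcal O$. As $\mathcal O$ is relatively open, this forces $t_*=0$, and we use $t_1=0$.

Countably many of the resulting rectangles $(x_0-\rho/2,x_0+\rho/2)\times(t_1,t_2)$ cover $\mathcal O\cap\{t>0\}$. The union of their exceptional sets of times is a null set.
\end{proof}

Lemmas \ref{lem.limtip}, \ref{lem.flux}, and \ref{lem.pos} prove property (ii) of Definition \ref{def}. They also show that $D(u(t))\le\|Z(t)\|_{L^2(\R)}^2$ and that $u^{3/2}Z$ equals $u^3\pa_xp$ in $I(t)$ and zero elsewhere. Differentiating \eqref{5.U} with respect to $x$ and $t$ gives (iii). Hence $u$ is a global weak solution. Finally, $|I(t)|\le\liminf|I^\eps(t)|$ by \eqref{5.conv}, so that
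\begin{align}\label{5.lsc}
  E(u(t),I(t))\le\liminf_{\eps\to0}E(u^\eps(t),I^\eps(t))\quad\mbox{for all }t>0.
\end{align}
For $h\equiv0$, this inequality, Lemma \ref{lem.energy}, and the weak convergence of $Z^\eps$ imply \eqref{1.ei}.


\section{The limit $t\to\infty$}\label{sec.time}

Let $h\equiv0$. Lemma \ref{lem.time} then holds with $N=2E_0$, so the constants in this section do not depend on time. The function $e=e_{M_0}$ from \eqref{2.dec} satisfies $e''>0$ and attains its minimum $E_*$ at $\ell_*=(8M_0/(\pi K))^{2/3}$. On the compact set $\{e\le E_0\}$, the difference $e(\ell)-E_*$ is therefore comparable to $|\ell-\ell_*|^2$.

\begin{lemma}[Energy--dissipation inequality]\label{lem.eed}
There is $C>0$, independent of $\eps$, such that $E_j-E_*\le C(D_j+D_{j-1})$ for all $j\ge2$ with $j\tau\le1/\eps$.
\end{lemma}

\begin{proof}
Since $E_j\le E_0$, we may assume that $D_j+D_{j-1}\le\eta$ for a small constant $\eta\in(0,1)$. Write $I=I_j$, $r=u_j-w_I$, and $d(x)=\dist(x,\pa I)$. We have $w_I\ge K(d/2)^{1/2}$ in $I$, while $|r|\le C\eta^{1/5}d^{3/5}$ by \eqref{4.good}. For small $\eta$, it follows that $u_j\ge w_I/2$. Therefore, $f=Ar$ lies in $H^1(I)$ and satisfies $\int_Id^{3/2}|\pa_xf|^2dx\le CD_j$. If $x_I$ denotes the midpoint of $I$, the Cauchy--Schwarz inequality gives
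\begin{align*}
  |f(x)-f(x_I)|\le CD_j^{1/2}d(x)^{-1/4}.
\end{align*}
By Lemma \ref{lem.tip}, both coefficients \eqref{2.k} of $r$ vanish. Adding them, we find that $\int_I(f/\omega_I)dx=0$. Since $d^{-1/4}/\omega_I$ is integrable, $|f(x_I)|\le CD_j^{1/2}$. Thus $\|f\|_{L^2(I)}^2\le CD_j$, and the identity $B(r,r)=\int_Ifr\,dx$ together with \eqref{2.sob} yields $B(r,r)\le CD_j$.

The function $u_j^\perp$ is the $B$-orthogonal projection of $r$ onto the complement of $\omega_I$. Hence $B(u_j^\perp,u_j^\perp)\le CD_j$. Moreover,
\begin{align*}
  \frac{\pi K}{8}\big|\ell_*^{3/2}-|I|^{3/2}\big|=\bigg|\int_Ir\,dx\bigg|\le CD_j^{1/2},
\end{align*}
so $e(|I|)-E_*\le CD_j$. The lemma follows from \eqref{2.dec}.
\end{proof}

Lemmas \ref{lem.eed} and \ref{lem.energy} give $\tau(E_j-E_*)\le C(E_{j-2}-E_j)$. Iterating this inequality, we find $c>0$ such that
\begin{align}\label{6.exp}
  \frac12\sum_{i>j}\tau D_i\le E_j-E_*\le Ce^{-cj\tau}\quad\mbox{for }j\tau\le1/\eps.
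\end{align}
By \eqref{5.lsc} and \eqref{2.dec}, the limit satisfies
\begin{align}\label{6.shape}
  B(u(t)^\perp,u(t)^\perp)+\big||I(t)|-\ell_*\big|^2\le Ce^{-ct}\quad\mbox{for }t>0.
\end{align}
It remains to locate the crack. By \eqref{4.L1} and \eqref{6.exp}, the center of mass of $u$ moves by at most $Ce^{-ct/2}$ during the time interval $[t,t+1]$. So it converges exponentially. Its distance to the midpoint of $I(t)$ is at most $C\|u(t)^\perp\|_{L^2(\R)}$. Together with \eqref{6.shape}, this shows that $a(t)$ and $b(t)$ converge exponentially to the endpoints of an interval $I_\infty$ of length $\ell_*$. Finally,
\begin{align*}
  u(t)=\frac{8M_0}{\pi|I(t)|^2}\omega_{I(t)}+u(t)^\perp, \quad
  w_{I_\infty}=\frac{8M_0}{\pi\ell_*^2}\omega_{I_\infty},
\end{align*}
and $\omega_I\in L^2(\R)$ depends H\"older continuously on the endpoints of $I$. We obtain \eqref{1.decay}, and all assertions of Theorem \ref{thm.main} are established.


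\begin{thebibliography}{99}

\bibitem{BBD95} E.~Beretta, M.~Bertsch, and R.~Dal Passo. Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation. {\em Arch. Ration. Mech. Anal.} 129 (1995), 175--200.

\bibitem{Ber96} F.~Bernis. Integral inequalities with applications to nonlinear degenerate parabolic equations. In: {\em Nonlinear Problems in Applied Mathematics}, pp.~57--65. SIAM, Philadelphia, 1996.

\bibitem{BeFr90} F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations. {\em J. Differ. Eqs.} 83 (1990), 179--206.

\bibitem{BGK05} M.~Bertsch, L.~Giacomelli, and G.~Karali. Thin-film equations with ``partial wetting'' energy: existence of weak solutions. {\em Physica D} 209 (2005), 17--27.

\bibitem{Buc16} C.~Bucur. Some observations on the Green function for the ball in the fractional Laplace framework. {\em Commun. Pure Appl. Anal.} 15 (2016), 657--699.

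\bibitem{DLST24} N.~De Nitti, S.~Lisini, A.~Segatti, and R.~Taranets. Existence and finite speed of propagation of solutions for a multidimensional fractional thin-film equation. arXiv:2404.03633, 2024.

\bibitem{DeTa24} N.~De Nitti and R.~Taranets. Interface propagation properties for a nonlocal thin-film equation. {\em SIAM J. Math. Anal.} 56 (2024), 173--196.

\bibitem{GGG23} C.~Gal, A.~Giorgini, and M.~Grasselli. The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases. {\em Discrete Contin. Dyn. Syst.} 43 (2023), 2270--2304.

\bibitem{GeKl69} J.~Geertsma and F.~de Klerk. A rapid method of predicting width and extent of hydraulically induced fractures. {\em J. Petrol. Technol.} 21 (1969), 1571--1581.

\bibitem{HMW73} R.~Hunt, B.~Muckenhoupt, and R.~Wheeden. Weighted norm inequalities for the conjugate function and Hilbert transform. {\em Trans. Amer. Math. Soc.} 176 (1973), 227--251.

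\bibitem{ImMe11} C.~Imbert and A.~Mellet. Existence of solutions for a higher order non-local equation appearing in crack dynamics. {\em Nonlinearity} 24 (2011), 3487--3514.

\bibitem{ImMe15} C.~Imbert and A.~Mellet. Self-similar solutions for a fractional thin film equation governing hydraulic fractures. {\em Commun. Math. Phys.} 340 (2015), 1187--1229.

\bibitem{Irw57} G.~Irwin. Analysis of stresses and strains near the end of a crack traversing a plate. {\em J. Appl. Mech.} 24 (1957), 361--364.

\bibitem{JuLi24} A.~J\"ungel and Y.~Li. Global weak solutions to a fractional Cahn--Hilliard cross-diffusion system in lymphangiogenesis. arXiv preprint, August 2024.

\bibitem{KhZh55} S.~Khristianovic and Y.~Zheltov. Formation of vertical fractures by means of highly viscous liquid. In: {\em Proc. 4th World Petroleum Congress}, pp.~579--586. Rome, 1955.

\bibitem{Mel15} A.~Mellet. The thin film equation with non-zero contact angle: a singular perturbation approach. {\em Commun. Partial Differ. Eqs.} 40 (2015), 1--39.

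\bibitem{Ott98} F.~Otto. Lubrication approximation with prescribed nonzero contact angle. {\em Commun. Partial Differ. Eqs.} 23 (1998), 2077--2164.

\bibitem{RoSe14} X.~Ros-Oton and J.~Serra. The Pohozaev identity for the fractional Laplacian. {\em Arch. Ration. Mech. Anal.} 213 (2014), 587--628.

\bibitem{RoSe16} X.~Ros-Oton and J.~Serra. Regularity theory for general stable operators. {\em J. Differ. Eqs.} 260 (2016), 8675--8715.

\bibitem{SeTa26} A.~Segatti and R.~Taranets. On $\alpha$-entropy solutions of a nonlocal thin film equation: existence and finite speed of propagation. arXiv:2601.19808, 2026.

\bibitem{SeVa13} R.~Servadei and E.~Valdinoci. Lewy--Stampacchia type estimates for variational inequalities driven by (non)local operators. {\em Rev. Mat. Iberoam.} 29 (2013), 1091--1126.

\bibitem{Sim97} L.~Simon. Schauder estimates by scaling. {\em Calc. Var. Partial Differ. Eqs.} 5 (1997), 391--407.

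\bibitem{SpSh85} D.~Spence and P.~Sharp. Self-similar solutions for elastohydrodynamic cavity flow. {\em Proc. Roy. Soc. London A} 400 (1985), 289--313.

\bibitem{Tar15} R.~Tarhini. Study of a family of higher order nonlocal degenerate parabolic equations: from the porous medium equation to the thin film equation. {\em J. Differ. Eqs.} 259 (2015), 5782--5812.

\bibitem{ZhGu25} J.~Zhao and B.~Guo. Qualitative behavior of solutions to a forced nonlocal thin-film equation. arXiv:2510.20289, 2025.

\end{thebibliography}

\end{document}
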